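\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\operatorname{sh}}

\title{Embedding Minor-Free Graphs into Graphs of Treewidth $O(\log n)$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Cohen-Addad, Conroy, Le, Pilipczuk, and Pilipczuk~\cite{CCC25} showed that $n$-vertex apex-minor-free graphs of aspect ratio $\Phi$ embed, with expected distortion $1+\eps$, into graphs of treewidth $O(\eps^{-1}\log^2\Phi\log(n\Phi))$. Le~\cite{Le26} has since lowered the treewidth to $O(\eps^{-1}\log n)$ for all minor-free graphs. His proof is simpler, but it relies on a hitting-set theorem for balls, a planar separator theorem and, beyond planar graphs, the Robertson--Seymour decomposition. We give a short proof that needs none of these. It yields treewidth $O(h^3\eps^{-1}\log n)$ for $K_h$-minor-free graphs, and the only outside result it uses is the minimax theorem.

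The new ingredient is a \emph{price} on vertex sets, which measures how hard it is to serve a cut along the set by portals. The price is monotone and subadditive. This allows us to run the separator argument of Alon, Seymour, and Thomas with price in place of cardinality.
\end{abstract}

\section{Introduction}

Many optimization problems on a weighted graph become tractable once the graph is replaced by one of small treewidth with nearly the same distances. A \emph{stochastic embedding} of an edge-weighted graph $G$ is a random edge-weighted graph $H$ containing the vertices of $G$, such that $d_H(u,v)\ge d_G(u,v)$ always holds for all $u,v\in V(G)$. It has \emph{expected distortion} $c$ if $\E[d_H(u,v)]\le c\cdot d_G(u,v)$ for all $u,v\in V(G)$. Following work of Bartal~\cite{Bar96}, Fakcharoenphol, Rao, and Talwar~\cite{FRT04} embedded every $n$-vertex graph into trees with expected distortion $O(\log n)$. Constant distortion requires richer hosts: already for planar graphs, it forces treewidth $\Omega(\log n)$~\cite{CG04}.

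Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} achieved expected distortion $1+\eps$ for minor-free graphs with treewidth polylogarithmic in $n$ and in the \emph{aspect ratio} $\Phi$, the ratio of the largest to the smallest distance between distinct vertices. Chang, Cohen-Addad, Conroy, Le, Pilipczuk, and Pilipczuk sharpened the bound as follows.

\begin{theorem}[{\cite[Theorem 1.2]{CCC25}}]\label{thm:source}
Fix an apex graph $K$. For every $\eps\in(0,1)$, every $n$-vertex $K$-minor-free graph of aspect ratio $\Phi$ has a stochastic embedding with expected distortion $1+\eps$ into graphs of treewidth $O_K(\eps^{-1}\cdot\log^2\Phi\cdot\log(n\Phi))$.
\end{theorem}

They conjectured that treewidth $O(\eps^{-1}\log n)$ suffices for planar graphs. Le~\cite{Le26} recently proved this, and extended the bound to every fixed excluded minor. His argument is the simplest earlier proof of Theorem~\ref{thm:source} that we know. We give a shorter, elementary proof of the following statement.

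\begin{theorem}\label{thm:main}
Let $h\ge3$, and let $G$ be a connected $K_h$-minor-free graph with $n\ge2$ vertices and positive edge lengths. For every $\eps\in(0,1)$, $G$ has a stochastic embedding with expected distortion $1+\eps$ into graphs with vertex set $V(G)$ and treewidth $O(h^3\eps^{-1}\log n)$. The hidden constant is absolute.
\end{theorem}

Theorem~\ref{thm:source} follows at once. A graph of finite aspect ratio is connected and has positive edge lengths, and a graph excluding $K$ also excludes $K_h$ for $h=\max\{3,|V(K)|\}$.\footnote{As usual, $\log\Phi$ is read as at least $1$. This only matters when $\Phi<2$, in which case $G$ is complete and $n<h$.} For fixed $h$, the bound in Theorem~\ref{thm:main} is due to Le. Our contribution is the proof, together with the cubic dependence on $h$. Le also samples his embedding in polynomial time; like Theorem~\ref{thm:source}, our statement concerns existence only.

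\paragraph{A brief overview of earlier embeddings.}
The embeddings of~\cite{CLPP23,CCC25,Le26} all recurse on a random balanced cut, and reroute the cut edges through a few vertices, which we call \emph{portals}. With $O(k)$ portals, one hopes to stretch each edge by a factor $1+O(1/k)$ in expectation. Over $O(\log n)$ levels of recursion, $k=\Theta(\eps^{-1}\log n)$ then suffices. In~\cite{CCC25} the cuts come from a random hierarchy of clusters. Building and using this hierarchy takes a randomized buffered cop decomposition, shortcut partitions, and a treewidth bound for contraction sequences.

Le~\cite{Le26} dispenses with the hierarchy.\footnote{Le credits the construction of his cut to the language model GPT-6 Astra.} By the minimax theorem, it is enough to find one good cut against a given measure on the graph. Around each vertex he takes a ball holding about a $1/k^2$ fraction of the measure. A theorem of Bousquet et al.~\cite{BCE21} hits all these balls with $O(k^2)$ vertices. If the graph is planar, a separator theorem for rooted forests finds $O(k)$ shortest paths to the hitting set that separate it. He then thickens these paths by applying a random threshold to a ratio of two distances. Other minor-free graphs, including the apex-minor-free graphs of Theorem~\ref{thm:source}, are handled through the Robertson--Seymour decomposition.

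\paragraph{Our ideas.}
We keep the use of minimax, the balls of small measure, and the random threshold from~\cite{Le26}. Our recursion follows~\cite{CCC25,Le26}; it controls the boundary of a piece by the standard device of balancing the boundary as well (see~\cite{RS95}). What we replace is the construction of the separator, which is where all the outside theorems enter.

We assign a \emph{price} to each vertex set, relative to a region of the graph. Two kinds of sets are cheap for simple reasons. A shortest path from the center of a ball of small measure needs just one portal, at its far end. A set whose balls have a small union is served by a greedy packing of those balls, as in the Vitali covering lemma or the facility location algorithm of Mettu and Plaxton~\cite{MP03}. These two facts provide the two moves in the separator proof of Alon, Seymour, and Thomas~\cite{AST90}, which surrounds a shrinking region by a clique minor: either add a cheap branch set, or grow an old one up to a cheap layer. Prices can only drop as the region shrinks, so their argument goes through. No hitting set, drawing in a surface, or structure theorem is needed.

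\section{Technical Overview}\label{sec:overview}

Throughout, $G=(V,E)$ is a connected $K_h$-minor-free graph with positive edge lengths, and $d=d_G$. A set $X\subseteq V$ \emph{cuts} an edge if it contains exactly one of its endpoints. We use the following version of the stochastic balanced cuts of~\cite{CLPP23,CCC25,Le26}.

\begin{definition}[Stochastic Balanced Cut]\label{def:cut}
An \emph{$(s,\gamma)$-stochastic balanced cut} for a set $A\subseteq V$ is a random pair $(X,P)$ of subsets of $V$ with these properties:
\begin{itemize}
\item {[Balanced.]} Each of $X$ and $V\setminus X$ always contains at most $\frac34|A|$ vertices of $A$.
\item {[Few portals.]} Always $1\le|P|\le s$.
\item {[Short detours.]} For every edge $uv$, we have $\E\bigl[\one[X\text{ cuts }uv]\cdot d(\{u,v\},P)\bigr]\le\gamma\cdot d(u,v)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:embed}
Let $s\ge1$ be an integer and $\gamma>0$. Suppose that in every connected $K_h$-minor-free graph with positive edge lengths, every set of at least three vertices has an $(s,\gamma)$-stochastic balanced cut. Then $G$ has a stochastic embedding into graphs on $V$ of treewidth less than $18s$, with expected distortion $(1+4\gamma)^L$, where $L=\lceil\log_{8/7}|V|\rceil$.
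\end{theorem}

\begin{theorem}\label{thm:cut}
For every integer $k\ge12$, every set $A\subseteq V$ with $|A|\ge3$ has a $(288h^3k,\,8/k)$-stochastic balanced cut.
\end{theorem}

We derive Theorem~\ref{thm:cut} from a deterministic statement. For $U\subseteq V$ and $z\in V$, let $B_U(z,\rho)$ be the set of vertices at distance \emph{strictly less} than $\rho$ from $z$ in the graph $G[U\cup\{z\}]$. Let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. A \emph{measure} is a function $\mu\colon V\to\mathbb R_{\ge0}$, extended to sets by summation.

\begin{definition}[Shadow and Price]\label{def:price}
Let $U,Z,P\subseteq V$. The \emph{shadow} of $Z$ in $U$ with portals $P$ is
\[
\sh_U(Z,P):=\bigcup_{z\in Z}B_U\bigl(z,\tfrac12\,d(z,P)\bigr).
\]
Given a measure $\mu$, the \emph{price} of $Z$ in $U$ is
\[
\pi_U(Z):=\min_{P\subseteq V}\Bigl(|P|+\mu\bigl(\sh_U(Z,P)\bigr)\Bigr).
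\]
\end{definition}

The shadow is the room we need in order to move a cut along $Z$ by a random amount, proportional to the distance to the portals. For example, a straight cut across a square grid with $t$ evenly spaced portals has a shadow that covers an $O(1/t)$ fraction of the grid. The next theorem, which is the heart of the paper, gives the same trade-off in every minor-free graph and for every measure.

\begin{theorem}\label{thm:sep}
Let $t\ge1$ be an integer, let $\mu$ be a measure with $\mu(V)\le ht^2$, and let $A\subseteq V$ with $|A|\ge3$. There is a set $W\subseteq V$ such that
\[
\tfrac13|A|\le|W\cap A|\le\tfrac23|A|\qquad\text{and}\qquad\pi_W(N(W))\le12h^2t.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil\log_{8/7}n\rceil$ and $k=\lceil64L/\eps\rceil$. By Theorem~\ref{thm:cut}, we may apply Theorem~\ref{thm:embed} with $s=288h^3k$ and $\gamma=8/k$. The treewidth is less than $18s=O(h^3\eps^{-1}\log n)$. The expected distortion is $(1+32/k)^L\le e^{\eps/2}\le1+\eps$.
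\end{proof}

\section{Preliminaries}

For vertex sets $X$ and $Y$, $d(X,Y)$ is the least distance between a vertex of $X$ and a vertex of $Y$; it is infinite if either set is empty. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. That $G$ is $K_h$-minor-free means that it has no $h$ connected sets that are pairwise disjoint and pairwise adjacent. This property is preserved by contracting edges.

A \emph{tree decomposition} of a graph is a tree whose nodes are labeled by vertex sets, called \emph{bags}, such that every edge lies within some bag, and the bags containing any given vertex form a nonempty subtree. A graph has treewidth less than $b$ if it has a tree decomposition whose bags have size at most $b$.

\begin{theorem}[Minimax theorem~\cite{vN28}]\label{thm:minimax}
Let $M$ be a finite real matrix and $\eta\in\mathbb R$. Suppose that for every probability distribution on the columns, some row has expected entry at most $\eta$. Then there is a probability distribution on the rows under which every column has expected entry at most $\eta$.
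\end{theorem}

\begin{observation}\label{obs:price}
For every measure, the price has the following properties:
\begin{itemize}
\item \textnormal{[Monotone.]} If $U'\subseteq U$ and $Z'\subseteq Z$, then $\pi_{U'}(Z')\le\pi_U(Z)$.
\item \textnormal{[Subadditive.]} $\pi_U(Z\cup Z')\le\pi_U(Z)+\pi_U(Z')$.
\item \textnormal{[Small sets.]} $\pi_U(Z)\le|Z|$.
\end{itemize}
\end{observation}

\begin{proof}
The shadow can only shrink when $U$ or $Z$ shrinks, or when $P$ grows. This gives the first property and, by uniting the two portal sets, the second. For the third, take $P=Z$; the shadow is then empty.
\end{proof}

\section{The Recursive Embedding: Proof of Theorem~\ref{thm:embed}}

The procedure $\textsc{Embed}(G,T)$ receives a graph $G$ and a set $T\subseteq V$ of at most $16s$ \emph{boundary} vertices. It returns a graph $H$ on $V$. The embedding of Theorem~\ref{thm:embed} is $\textsc{Embed}(G,\varnothing)$.

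\begin{enumerate}
\item \emph{Base case.} If $|V|\le16s$, return $G$. Otherwise enlarge $T$ to exactly $16s$ vertices.

\item \emph{Cut.} Sample $(s,\gamma)$-stochastic balanced cuts $(X',P')$ for $V$ and $(X'',P'')$ for $T$. Let $P=P'\cup P''$. Partition $V$ into four possibly empty parts $V_1,\dots,V_4$ according to membership in $X'$ and in $X''$.

\item \emph{Contract.} Give each vertex $v\notin P$ a \emph{parent}, namely the next vertex on a shortest path from $v$ to $P$. For each $i$, obtain $G_i$ from $G$ by contracting, for every $v\notin V_i\cup P$, the edge from $v$ to its parent. Each vertex is thereby merged into the first vertex of $V_i\cup P$ on its path of parents, so we regard $V_i\cup P$ as the vertex set of $G_i$. Give each edge $xy$ of $G_i$ the length $d(x,y)$.

\item \emph{Recurse.} Let $T_i=(T\cap V_i)\cup P$ and $H_i=\textsc{Embed}(G_i,T_i)$. Return $H=H_1\cup\dots\cup H_4$, keeping the shortest among parallel edges.
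\end{enumerate}

The recursive calls are valid. Each $G_i$ is connected and $K_h$-minor-free, and the [balanced] property gives
\begin{equation}\label{eq:sizes}
|T_i|\le12s+2s\le16s\qquad\text{and}\qquad|V_i\cup P|\le\tfrac34|V|+2s\le\tfrac78|V|.
\end{equation}

\subsection{The treewidth}

\begin{lemma}\label{lem:width}
$H$ has a tree decomposition whose bags have size at most $18s$, one of which contains $T$.
\end{lemma}

\begin{proof}
In the base case, use the single bag $V$. Otherwise, take the decompositions of $H_1,\dots,H_4$ given by induction. Create a new bag $T\cup P$, of size at most $18s$, and join it to a bag containing $T_i$ in each of the four. A vertex of $P$ lies in the new bag and in its four neighbors. A vertex of $V_i\setminus P$ occurs only in the $i$-th of the four decompositions, and if it lies in the new bag then it belongs to $T_i$. In both cases its bags form a subtree.
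\end{proof}

\subsection{The expected distortion}

\begin{lemma}\label{lem:distortion}
If $|V|\le(8/7)^L$ for an integer $L\ge0$, then for all $x,y\in V$ we have $d_H(x,y)\ge d(x,y)$ always, and $\E[d_H(x,y)]\le(1+4\gamma)^L\,d(x,y)$.
\end{lemma}

\begin{proof}
The base case is trivial. Otherwise $L\ge1$, and by~\eqref{eq:sizes} the lemma applies inductively to each $G_i$ with $L-1$. Every edge $xy$ of $H_i$ has length at least $d_{G_i}(x,y)\ge d(x,y)$, which proves the first claim.

Let $G^*=G_1\cup\dots\cup G_4$, and consider an edge $uv$ of $G$. If $u$ and $v$ lie in the same part, then $uv$ is an edge of $G^*$ of length $d(u,v)$. Now suppose that $u\in V_i$ and $v\in V_j$ with $i\ne j$, named so that $d(v,P)\le d(u,P)$. Let $R$ be the path of parents from $v$ to a portal $p$; its length is $d(v,P)$. The vertices of $R$ in $V_j\cup P$ form a path from $v$ to $p$ in $G_j$. Likewise, $u$ followed by the vertices of $R$ in $V_i\cup P$ forms a walk from $u$ to $p$ in $G_i$. By the triangle inequality, these have lengths at most $d(v,P)$ and $d(u,v)+d(v,P)$. Hence
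\[
d_{G^*}(u,v)\le d(u,v)+2\,d(\{u,v\},P).
\]
This case occurs only if $X'$ or $X''$ cuts $uv$. Since $P$ contains $P'$ and $P''$, the [short detours] property gives $\E[d_{G^*}(u,v)]\le(1+4\gamma)\,d(u,v)$. Summing along a shortest path of $G$ extends this bound to all pairs $x,y$.

Finally, condition on $G_1,\dots,G_4$. Applying the induction hypothesis to each edge of a shortest $x$--$y$ path in $G^*$ bounds the conditional expectation of $d_H(x,y)$ by $(1+4\gamma)^{L-1}d_{G^*}(x,y)$. Taking expectations proves the second claim.
\end{proof}

Lemmas~\ref{lem:width} and~\ref{lem:distortion} prove Theorem~\ref{thm:embed}.

\section{Stochastic Balanced Cuts: Proof of Theorem~\ref{thm:cut}}

We first choose a random separator whose shadow is unlikely to contain any given vertex. We then move the cut to a random position within the shadow.

\paragraph{Choosing the separator.}
Let $t=24hk$. Call a pair $(W,P)$ of vertex sets, with shadow $\Sigma:=\sh_W(N(W),P)$, \emph{admissible} if
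\[
\tfrac13|A|\le|W\cap A|\le\tfrac23|A|,\qquad 1\le|P|\le288h^3k,\qquad|\Sigma\cap A|\le\tfrac1{12}|A|.
\]
Let $\nu$ be any probability distribution on $V$, and let $\nu_A$ be the uniform distribution on $A$. Apply Theorem~\ref{thm:sep} to $\mu=\frac12ht^2(\nu+\nu_A)$. We obtain $W$ and $P$ such that $|P|$ and $\mu(\Sigma)$ are both at most $12h^2t=288h^3k$. If $P$ is empty, add a vertex to it; this only shrinks $\Sigma$. Now
\[
\nu(\Sigma)+\nu_A(\Sigma)\le\frac{24h}{t}=\frac1k\le\frac1{12},
\]
so $(W,P)$ is admissible and $\nu(\Sigma)\le1/k$.

Apply Theorem~\ref{thm:minimax} with admissible pairs as rows, vertices $v$ as columns, and entries $\one[v\in\Sigma]$. It gives a random admissible pair $(W,P)$ such that
\begin{equation}\label{eq:rare}
\Pr[v\in\Sigma]\le1/k\qquad\text{for every }v\in V.
\end{equation}

\paragraph{Moving the cut.}
Let $f(v)=d(v,V\setminus W)$ and $g(v)=d(v,P)$. Both functions are finite and $1$-Lipschitz. Choose $\alpha$ uniformly from $(0,\frac13)$, independently of $(W,P)$, and set
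\[
X:=\{v\in V: f(v)>\alpha\,g(v)\}.
\]
We show that $(X,P)$ is the required cut. Clearly $W\cap P\subseteq X\subseteq W$. Moreover,
\begin{equation}\label{eq:inshadow}
\text{every vertex }v\in W\cup N(W)\text{ outside }X\cup P\text{ lies in }\Sigma.
\end{equation}
To see this, let $z$ be a vertex of $V\setminus W$ nearest to $v$, possibly $v$ itself. Then $z\in N(W)$, and a shortest $z$--$v$ path has length $f(v)$ and lies in $G[W\cup\{z\}]$. Since $v\notin X\cup P$, we have $f(v)\le\alpha g(v)<g(v)/3$. So $g(z)\ge g(v)-f(v)>2f(v)$, which means that $v\in B_W(z,g(z)/2)\subseteq\Sigma$.

It follows that $W\setminus\Sigma\subseteq X\subseteq W$. By admissibility, $\frac14|A|\le|X\cap A|\le\frac23|A|$. Thus the properties [balanced] and [few portals] hold.

For [short detours], fix $(W,P)$ and an edge $uv$, and consider the event that $u\in X$ and $v\notin X$. By~\eqref{eq:inshadow}, it can occur only if $g(v)=0$ or $v\in\Sigma$. It also implies
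\[
f(v)\;\le\;\alpha g(v)\;\le\;\alpha g(u)+\tfrac13d(u,v)\;<\;f(u)+\tfrac13d(u,v)\;\le\;f(v)+\tfrac43d(u,v).
\]
If $g(v)>0$, this confines $\alpha$ to an interval of length $\frac43d(u,v)/g(v)$, so the event has probability at most $4d(u,v)/g(v)$. In all cases,
\[
\E_\alpha\bigl[\one[u\in X,\ v\notin X]\cdot g(v)\bigr]\le4\,d(u,v)\cdot\one[v\in\Sigma].
\]
Average over $(W,P)$ using~\eqref{eq:rare}, and add the same bound with $u$ and $v$ exchanged. As $d(\{u,v\},P)=\min\{g(u),g(v)\}$, we obtain [short detours] with $\gamma=8/k$. \qed

\section{Cheap Separators: Proof of Theorem~\ref{thm:sep}}

Fix $t$, $\mu$ and $A$ as in the theorem. We use Observation~\ref{obs:price} freely.

\subsection{Growing a set}

For $S\subseteq U$, let $\partial_US$ be the set of vertices of $S$ that have a neighbor in $U\setminus S$. The following lemma holds in every graph.

\begin{lemma}\label{lem:grow}
Let $U$ be a connected set, and let $Y\subseteq U$ be nonempty. There is a set $S$ with $Y\subseteq S\subseteq U$ such that:
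\begin{itemize}
\item \textnormal{[Reach.]} Every vertex of $S$ lies in a connected set $Q\subseteq S$ that meets $Y$ and has $\pi_U(Q)\le5t$.
\item \textnormal{[Boundary.]} $\pi_U(\partial_US)\le6ht$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mu(U)<1$, a single portal shows that $\pi_U(U)\le2$, and we take $S=Q=U$. So assume that $\mu(U)\ge1$, and let $d_U$ denote distance in $G[U]$. For $x\in U$, let $r(x)\ge0$ be the least radius for which the closed ball
\[
\bar B(x):=\{y\in U: d_U(x,y)\le r(x)\}
\]
has measure at least $1$. The open ball $B_U(x,r(x))$ then has measure less than $1$. We need two bounds on prices. The first is:
\begin{equation}\label{eq:radius}
\text{if }R\text{ is a shortest path in }G[U]\text{ from }x\text{ to some }y\in\bar B(x),\text{ then }\pi_U(R)\le2.
\end{equation}
Indeed, use the single portal $y$. Each $z\in R$ satisfies $d_U(x,z)+\frac12d(z,y)\le d_U(x,y)\le r(x)$, so the whole shadow lies in $B_U(x,r(x))$. The second is:
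\begin{equation}\label{eq:packing}
\text{if }Z\subseteq U\text{ and }M=\textstyle\bigcup_{z\in Z}\bar B(z),\text{ then }\pi_U(Z)\le2\mu(M).
\end{equation}
Indeed, scan $Z$ in order of nondecreasing $r$, and add $z$ to $P$ if $\bar B(z)$ is disjoint from the balls of the portals chosen so far. The chosen balls are disjoint and each has measure at least $1$, so $|P|\le\mu(M)$. For each $z\in Z$, the ball $\bar B(z)$ meets the ball of some portal $p$ with $r(p)\le r(z)$. Hence $d(z,P)\le2r(z)$, and the shadow lies in $M$.

Now let $Y_{-1}=\varnothing$ and $Y_0=Y$. For $i\ge1$, let $Y_i$ be the union of all balls $\bar B(x)$, $x\in U$, that meet $Y_{i-1}\cup N(Y_{i-1})$. Since $x\in\bar B(x)$, the set $Y_i$ contains $Y_{i-1}$ and all its neighbors in $U$.

We claim that each $y\in Y_i$, for $i\ge0$, lies in a connected subset of $Y_i$ that meets $Y$ and has price at most $4i+1$ in $U$. For $i=0$, take $\{y\}$. For $i\ge1$, the vertex $y$ lies in a ball $\bar B(x)\subseteq Y_i$ that also contains a vertex $y'$ equal or adjacent to some $y''\in Y_{i-1}$. Take the set for $y''$, and add shortest paths in $G[U]$ from $x$ to $y'$ and to $y$. These paths lie in $\bar B(x)$, and by~\eqref{eq:radius} they add at most $4$ to the price. So all of $Y_1,\dots,Y_t$ satisfy [reach].

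It remains to find one of them that satisfies [boundary]. Let $1\le i\le t$ and $z\in\partial_UY_i$. Then $z\notin Y_{i-1}$, since $z$ has a neighbor in $U\setminus Y_i$. The ball $\bar B(z)$ misses $Y_{i-2}$, as otherwise it would be contained in $Y_{i-1}$. It meets $Y_i$, so it is contained in $Y_{i+1}$. By~\eqref{eq:packing},
\[
\pi_U(\partial_UY_i)\le2\mu(Y_{i+1}\setminus Y_{i-2}).
\]
Each vertex lies in at most three of the sets $Y_{i+1}\setminus Y_{i-2}$. So these $t$ prices sum to at most $6\mu(V)\le6ht^2$, and one of them is at most $6ht$.
\end{proof}

\subsection{Fencing a region}

We now follow the scheme of Alon, Seymour, and Thomas~\cite{AST90}. A \emph{fence} of a set $U$ is a family of pairwise disjoint, pairwise adjacent, connected sets $C_1,\dots,C_j\subseteq V\setminus U$ such that
\[
N(U)\subseteq C_1\cup\dots\cup C_j\qquad\text{and}\qquad\pi_U(C_i\cap N(U))\le6ht\quad\text{for all }i.
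\]
Since $G$ is $K_h$-minor-free, a fence has at most $h-1$ members. This is the only use of the excluded minor.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Call a set \emph{heavy} if it contains at least $\frac13|A|$ vertices of $A$. The set $V$ is heavy and connected, and it has the empty fence. Let $U$ be an inclusion-minimal heavy connected set that has a fence, say $C_1,\dots,C_j$. By discarding members, we may assume that each $C_i$ is adjacent to $U$. Note that $\pi_U(N(U))\le6h^2t$. We claim:
\begin{equation}\label{eq:Z}
\text{there is }Z\subseteq U\text{ with }\pi_U(Z)\le6h^2t\text{ such that no component of }G[U\setminus Z]\text{ is heavy.}
\end{equation}
For each $i$, let $S_i$ be the set given by Lemma~\ref{lem:grow} for $Y=N(C_i)\cap U$. In the two cases below we build fences of subsets $D\subseteq U$. An unchanged member $C_i$ keeps its price bound by monotonicity, because $C_i\cap N(D)\subseteq C_i\cap N(U)$.

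\medskip\noindent\textbf{Case 1: some vertex $v\in U$ lies in every $S_i$.}
This includes the case $j=0$. By [reach], for each $i$ there is a connected set $Q_i\subseteq U$ of price at most $5t$ that contains $v$ and is adjacent to $C_i$. Let $Z=\{v\}\cup Q_1\cup\dots\cup Q_j$. This set is connected and adjacent to every $C_i$, and $\pi_U(Z)\le1+5t(h-1)\le6ht$. Every component $D$ of $G[U\setminus Z]$ has $N(D)\subseteq N(U)\cup Z$, so $C_1,\dots,C_j,Z$ is a fence of $D$. As $D\subsetneq U$, minimality shows that $D$ is not heavy.

\medskip\noindent\textbf{Case 2: no vertex of $U$ lies in every $S_i$.}
Let $Z=\bigcup_i\partial_US_i$. By [boundary], $\pi_U(Z)\le6h^2t$. Any component of $G[U\setminus Z]$ has a vertex outside some $S_i$. Since it is connected and avoids $\partial_US_i$, it is contained in a component $D$ of $G[U\setminus S_i]$.

Replace $C_i$ by $C_i\cup S_i$, which is connected by [reach]. The resulting sets are still pairwise disjoint and pairwise adjacent, and they cover $N(D)$. All neighbors of $C_i$ in $U$ lie in $S_i$, so
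\[
(C_i\cup S_i)\cap N(D)\subseteq\partial_US_i.
\]
By [boundary], the new family is a fence of $D$. As $S_i\neq\varnothing$, we have $D\subsetneq U$, so $D$ is not heavy. This proves~\eqref{eq:Z}.

\medskip
To construct $W$, start from the empty set. Add the components of $G[U\setminus Z]$ one at a time, and after them the vertices of $Z$ one at a time. Stop as soon as the set is heavy; this happens because $U$ is heavy. Each step adds at most $\frac13|A|$ vertices of $A$, by~\eqref{eq:Z} and since $|A|\ge3$. Hence $\frac13|A|\le|W\cap A|\le\frac23|A|$.

Either $W$ is a union of components of $G[U\setminus Z]$, or $U\setminus W\subseteq Z$. In both cases $N(W)\subseteq N(U)\cup Z$. Since $W\subseteq U$, we conclude that
\[
\pi_W(N(W))\le\pi_U(N(U))+\pi_U(Z)\le12h^2t.\qedhere
\]
\end{proof}

\end{document}
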